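# Slope zero tensors on log canonical pairs of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catanese and Di Scala proved that a compact complex manifold with ample canonical bundle and a slope zero tensor is uniformized by a tube domain. Graf and Patel extended this to klt varieties with ample canonical divisor. We replace "ample" by "big" and "klt variety" by "log canonical pair with standard coefficients". This characterizes the Baily–Borel compactifications of all finite-volume quotients of tube domains. In the klt case we show that ampleness is automatic. The same results hold, for suitable tensors, for all bounded symmetric domains without higher-dimensional ball factors.

## 1. Introduction

### Known results

A *slope zero tensor* on an $n$-fold $X$ is a nonzero section of $S^{mn}\Omega^1_X(-mK_X)$, with $m>0$. Catanese and Di Scala [CD1] proved that a compact complex manifold is uniformized by a bounded symmetric domain of tube type if and only if $K_X$ is ample and $X$ has such a tensor. They asked whether "$K_X$ ample" can be weakened to "$X$ of general type". In [CD2] they treated domains without higher-dimensional ball factors, using other tensors.

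The strongest extensions I know are the following.

* Graf and Patel [GP1, GP2] proved both characterizations for klt varieties with $K_X$ ample.
* Catanese [Ca] and Catanese–Franciosi [CF] treated compact orbifolds and klt pairs with $K_X+\Delta$ ample, under additional hypotheses on finite covers. It is noted in [CF] that one can allow $K_X$ nef and big by passing to a klt model. That argument uniformizes the model rather than $X$ itself.

All of these concern cocompact groups. Noncompact *ball* quotients have been characterized by Chern class equalities, under hypotheses on the boundary or the singularities [De, Cd, CCP].

### New results

A *pair* $(X,\Delta)$ is either a compact connected complex manifold with $\Delta=0$, or a normal complex projective variety with a divisor
$$\Delta=\sum(1-1/m_i)\Delta_i,\qquad m_i\in\{2,3,\dots,\infty\},$$
such that $K_X+\Delta$ is $\mathbb Q$-Cartier. Put $n=\dim X$, and let $X^{\rm klt}$ be the open set where the pair is klt.

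A *balanced tensor* on $(X,\Delta)$ is a holomorphic section $\psi$ of $T^{\otimes a}\otimes(\Omega^1)^{\otimes a}$ over $X_{\rm reg}\setminus\operatorname{Supp}\Delta$ satisfying the following at a general point of each $\Delta_i=\{z_1=0\}$.

* If $m_i<\infty$, then $\psi$ is holomorphic in the chart $z_1=t^{m_i}$.
* If $m_i=\infty$, then $\psi$ is holomorphic in the frame $dz_1/z_1,dz_2,\dots,dz_n$ and its dual.

Nothing is required in codimension two. As a section of a coherent reflexive sheaf, $\psi$ is meromorphic on every birational model.

A *slope zero tensor* on the pair is a nonzero balanced tensor with values in $S^{mn}\Omega^1\otimes(\Lambda^nT)^{\otimes m}$. A balanced tensor is *nondegenerate* if its value at some point is annihilated by no nilpotent endomorphism of rank one.

Let $\mathcal D$ be a bounded symmetric domain and $\Gamma\subset\operatorname{Aut}\mathcal D$ a lattice, possibly with torsion. The *Baily–Borel pair* $(X_\Gamma,\Delta_\Gamma)$ is the minimal compactification of $\Gamma\backslash\mathcal D$. Branch divisors of order $m$ get coefficient $1-1/m$, and divisors at infinity get coefficient $1$.

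**Theorem A.** *Let $(X,\Delta)$ be a log canonical pair with $K_X+\Delta$ big, carrying a slope zero tensor $\psi$. Then there are a bounded symmetric domain $\mathcal D$ of tube type and a lattice $\Gamma\subset\operatorname{Aut}\mathcal D$ such that:*

1. *The log canonical ring of $(X,\Delta)$ is finitely generated, and the log canonical model is $(X_\Gamma,\Delta_\Gamma)$.*
2. *The map $X\dashrightarrow X_\Gamma$ identifies $(X^{\rm klt},\Delta)$ with a Zariski open subset of the orbifold $\Gamma\backslash\mathcal D$, whose complement has codimension at least two.*
3. *If $K_X+\Delta$ is nef, this map is a crepant morphism and $X^{\rm klt}=\Gamma\backslash\mathcal D$. If $K_X+\Delta$ is ample, it is an isomorphism.*
4. *If $(X,\Delta)$ is klt, then $X=\Gamma\backslash\mathcal D$ and $K_X+\Delta$ is ample.*

*The degrees and multiplicities of the irreducible factors of the polynomial $\psi_x$ determine $\mathcal D$. Conversely, every Baily–Borel pair of tube type satisfies the hypotheses.*

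**Theorem B.** *Let $(X,\Delta)$ be a log canonical pair with $K_X+\Delta$ big, carrying a nondegenerate balanced tensor. Then (1)–(4) hold for a bounded symmetric domain $\mathcal D$ with no ball factor of dimension $\ge2$. Conversely, every Baily–Borel pair of such a domain satisfies these hypotheses.*

The smooth compact case answers the question of [CD1] in full.

**Corollary C.** *A compact complex manifold is uniformized by a bounded symmetric domain of tube type if and only if it is of general type and has a slope zero tensor.*

### Sharpness

*The complement in (2) can be nonempty.* Let $b:X\to X_0$ blow up a point of a smooth compact tube quotient of dimension $\ge 2$, with exceptional divisor $\Delta$. Then $T_X(-\log\Delta)=b^*T_{X_0}(-\Delta)$, so the tensor of $X_0$ is a slope zero tensor on $(X,\Delta)$. The divisor $K_X+\Delta$ is big.

*Log canonicity is needed.* On $\mathbb P^2$, let $\Delta$ consist of the lines $x=0,1,2$ and the line at infinity. Then $K+\Delta$ is ample and $dx\,dy/(dx\wedge dy)$ is a slope zero tensor. But the klt locus contains copies of $\mathbb C$.

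*Kodaira dimension $n-1$ is not enough.* Let $f:X\to C$ be a relatively minimal elliptic surface with a section, so $K_X=f^*(K_C+\Lambda)$, and suppose $0<\deg\Lambda<\deg K_C$. Sections of $m(K_C-\Lambda)$ give slope zero tensors, but $X$ contains rational curves. Products with curves of genus two give examples in all dimensions $\ge2$.

### Method

The use of the Bochner principle and Berger's theorem follows Kobayashi, Yau and [CD1]. Kähler–Einstein metrics on log canonical pairs and their conic approximations were studied in [BG, DV]. The closed-orbit argument goes back to Bogomolov [Bg], and Braun's theorem was used for uniformization in [CGG].

There are three further steps: a Bochner principle for big log canonical classes (§3), extension of the metric across divisors that a minimal model program might contract (§6), and completeness (§7). Completeness has to be proved before the monodromy is known to be discrete.

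## 2. Conventions and quoted results

We put $dd^c=\frac i{2\pi}\partial\bar\partial$ and $\Box_\omega=\operatorname{tr}_\omega dd^c$. *Kähler–Einstein* (KE) means $\omega=dd^c\log\omega^n$. Domains carry their complete KE metric. The constant $C$ may change from line to line.

For an $\ell$-canonical form $\sigma$, we regard $|\sigma|^{2/\ell}$ as a volume form. If $\sigma$ locally generates $\ell(K+\Delta)$ on some pair, the *weight* of a volume form $v$ on that pair is $\log(v/|\sigma|^{2/\ell})$.

**(Q1)** A projective klt pair with big log canonical divisor has a finitely generated log canonical ring. The map to its log canonical model, which is klt, extracts no divisors [BCHM].

**(Q2)** On a projective manifold, the volume is $C^1$ on the big cone. Its derivative at a nef and big class $P$ in the direction $E$ is $nP^{n-1}\cdot E$ [BFJ].

The asymptotic vanishing orders $\sigma_E$ are continuous on the big cone. For $L$ big, put $N_\sigma(L)=\sum\sigma_E(L)E$. Then $\operatorname{vol}(L-N_\sigma(L))=\operatorname{vol}(L)$, and $N_\sigma(L)\le N$ whenever $N\ge0$ and $L-N$ is nef [Na, Ch. III].

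**(Q3)** Let $(Y,B)$ be projective, log smooth and log canonical. Suppose $L=K_Y+B$ is big and $L-N_\sigma(L)$ is nef. Then $(Y,B)$ has a log minimal model $(M,\Delta_M)$ [BH, Theorem 1.1]. It is projective, $\mathbb Q$-factorial and dlt, and $\Delta_M$ is the transform of $B$ plus the reduced sum of the extracted divisors. On a common resolution $\mu:\hat Y\to Y$, $\lambda:\hat Y\to M$,
$$\mu^*L=\lambda^*(K_M+\Delta_M)+\mu^*N_\sigma(L),$$
and the last term is $\lambda$-exceptional [BH, §4].

**(Q4)** For a suitable small neighbourhood $U$ of a point of a klt pair, the group $\pi_1(U_{\rm reg}\setminus\operatorname{Supp}\Delta)/\langle\!\langle\gamma_i^{m_i}\rangle\!\rangle$ is finite. Here the $\gamma_i$ are meridians of the components of $\Delta$ [Br].

**(Q5)** A complex linear Lie algebra is of finite type if and only if it has no element of rank one [GQS]. On a simply connected analytic manifold with an analytic $G$-structure of finite type, every germ of an infinitesimal automorphism extends to a global analytic one [Am].

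**(Q6)** Let $\mathcal D$ have no ball factor of dimension $\ge2$. By Margulis' arithmeticity theorem, a lattice $\Gamma$ has a normal subgroup $\Gamma'$ of finite index that is a product of torsion-free Fuchsian groups and neat irreducible arithmetic groups. The variety $X_{\Gamma'}$ is the product of the minimal compactifications of the factors, and $X_\Gamma$ is its finite quotient.

The pair $(X_\Gamma,\Delta_\Gamma)$ is projective and log canonical, with ample log canonical divisor. Divisors at infinity come only from cusps of the Fuchsian factors [BB, Mu, Al]. Holomorphic maps from smooth quasi-projective varieties to $\Gamma'\backslash\mathcal D$ are algebraic, by [Bo] and the big Picard theorem.

We also use two elementary facts.

**(E1)** A holomorphic map to $\mathcal D$, defined off a proper analytic subset of a connected normal space, extends to a map to $\mathcal D$. Indeed, $\mathcal D$ is bounded and convex, so Riemann's extension theorem and the maximum principle apply.

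**(E2)** A Kähler metric on $(\mathbb D^*)^r\times\mathbb D^{n-r}$ locally isomorphic to $\mathcal D$ is at most a constant times the Poincaré metric. This holds because its developing map decreases Kobayashi metrics.

## 3. A Kähler–Einstein metric with parallel balanced tensors

From now on $(X,\Delta)$ is log canonical and $K_X+\Delta$ is big. Choose a log resolution $\pi:Y\to X$ with $Y$ projective; in the manifold case this is possible because $X$ is Moishezon. Put
$$B=\pi_*^{-1}\Delta+\operatorname{Exc}(\pi),\quad D=\lfloor B\rfloor,\quad L=K_Y+B,\quad L_k=L-\tfrac1kD.$$
The divisor $L-\pi^*(K_X+\Delta)$ is effective and exceptional. So $L$ has the same section ring as $K_X+\Delta$, and
$$\operatorname{vol}(L+tE')=\operatorname{vol}(L)\quad\text{for }t\ge0\text{ and }E'\ge 0\ \pi\text{-exceptional}.\tag{1}$$

By Kodaira's lemma, after further blow-ups we may assume that $L_{k_0}\sim_{\mathbb Q}A+G$ for some $k_0$, where $A$ is ample, $G\ge0$, and $E=\operatorname{Supp}(B+G)=\sum E_i$ has simple normal crossings (snc). Put $Y^\circ=Y\setminus E$.

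### The klt approximations

Fix an integer $k\ge k_0$. Constants in this subsection may depend on $k$. Let $(Z,\Delta_Z)$ be the log canonical model of the klt pair $(Y,B-D/k)$. It contains $Y^\circ$ as an open subset, since sections of multiples of $L_k$ embed $Y^\circ$.

Choose a resolution $q:W\to Z$, by blow-ups over a subset of $Z\setminus Y^\circ$ of codimension $\ge2$ in $Z$, such that $p:W\to Y$ is a morphism and $W\setminus Y^\circ$ is an snc divisor. Let $F=\sum F_j$ be the exceptional divisor of $q$, and let $\Theta=q_*^{-1}\Delta_Z$. Then
$$K_W+\Theta=P_k+\sum r_jF_j,\qquad P_k=q^*(K_Z+\Delta_Z),\quad r_j>-1.$$
Moreover $p^*L_k-P_k$ is effective and $q$-exceptional. We regard $(W,\Theta)$ as a smooth orbifold.

Write $s_j$ and $s_F$ for the canonical sections of $F_j$ and $F$, with smooth norms $\le1$. Let $\theta\ge0$ be a Fubini–Study form in $c_1(P_k)$. The class $P_k-\sum\epsilon_jF_j$ is ample for suitable $\epsilon_j>0$. Hence there is an orbifold Kähler form $\eta$ with $\eta=\theta+dd^c\chi$ off $F$, where $\chi-\sum\epsilon_j\log|s_j|^2$ is smooth on the orbifold.

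The metric in the next lemma is that of [EGZ]. We recall the argument of Tsuji and Păun (see [BBEGZ, Appendix B]) because we need the precise form of (b).

**Lemma 3.1.** *There is a KE metric $\omega_k$ on $Y^\circ$ with the following properties.*

*(a) It extends to a current in $c_1(P_k)$ with bounded potentials. For sufficiently divisible $\ell$ and a basis $(\tau_i)$ of $H^0(Y,\ell L_k)$, the volume form $v_k=\omega_k^n$ is comparable to $(\sum|\tau_i|^2)^{1/\ell}$.*

*(b) $C^{-1}|s_F|^{C}\eta\le\omega_k\le C|s_F|^{-C}\eta$.*

*Proof.* For $0<t\le1$, the orbifold Aubin–Yau theorem solves
$$\omega_t^n=e^{u_t+h}\prod(|s_j|^2+t)^{r_j}\,\eta^n,\qquad\omega_t=\theta+t\eta+dd^cu_t.$$
Here $h$ is smooth on the orbifold, chosen so that $t=0$ gives the KE equation on $Y^\circ$. The measures $\prod(|s_j|^2+t)^{r_j}\eta^n$ have densities bounded in $L^{1+\delta}(W)$ for some $\delta>0$. The uniform estimate of [EGZ, BEGZ] therefore gives $|u_t|\le C$.

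Write the right side as $e^{u_t+g^+-g^-}\eta^n$, with $g^\pm\le C$ and $dd^cg^\pm\ge-C\eta$ uniformly in $t$. The Aubin–Yau inequality reads
$$\Box_{\omega_t}\log\operatorname{tr}_\eta\omega_t\ge\frac{\Box_\eta(u_t+g^+-g^-)}{\operatorname{tr}_\eta\omega_t}-C\operatorname{tr}_{\omega_t}\eta .$$
We have $\Box_\eta(u_t+g^+)\ge-C$ and $\Box_\eta g^-\le\operatorname{tr}_\eta\omega_t\cdot\operatorname{tr}_{\omega_t}(C\eta+dd^cg^-)$. Thus, for some constant $c>0$,
$$\Box_{\omega_t}(\log\operatorname{tr}_\eta\omega_t+g^-)\ge-c\operatorname{tr}_{\omega_t}\eta .$$
Also $\Box_{\omega_t}(\chi-u_t)\ge\operatorname{tr}_{\omega_t}\eta-n$.

The function $\log\operatorname{tr}_\eta\omega_t+g^-+(c+1)(\chi-u_t)$ attains its maximum off $F$. At that point $\operatorname{tr}_{\omega_t}\eta\le n(c+1)$, so the equation gives $\operatorname{tr}_\eta\omega_t\le Ce^{-g^-}$ there. The function is therefore uniformly bounded above.

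This proves the upper bound in (b) for $\omega_t$, and the equation then gives the lower bound. By the Evans–Krylov and Schauder estimates, a subsequence converges smoothly off $F$ as $t\to0$. The limit potential is bounded, and the $\tau_i$ generate $\ell P_k$, which gives (a). ∎

Write $\Box_k=\Box_{\omega_k}$. Let $W_i$ be the components of $W\setminus Y^\circ$, with canonical sections $s_{W_i}$ of norm $\le 1$.

**Lemma 3.2.** *Let $u$ be smooth on $Y^\circ$.*

*(a) Suppose $\Box_ku\ge0$ and $0\le u\le C-\sum c_i\log|s_{W_i}|^2$, with $c_i\ge0$. Then*
$$\int_{Y^\circ}(\Box_ku)\,v_k\le n\sum c_i\,W_i\cdot P_k^{n-1}.$$

*(b) Suppose $u\le C-C\log|s_F|^2$ and $\Box_ku>0$ on $\{u>b\}$. Then $u\le b$.*

*Proof.* (a) We may assume that all $c_i>0$. Then $\beta=-\sum c_i\log|s_{W_i}|^2$ is an exhaustion of $Y^\circ$, and $\alpha=dd^c\beta$ extends smoothly to $W$. Since $\omega_k$ has bounded potentials, $\alpha\wedge\omega_k^{n-1}$ is absolutely integrable on $Y^\circ$, with integral $I=\sum c_iW_i\cdot P_k^{n-1}$.

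Choose a smooth convex function $\kappa_R$ equal to $1-x/R$ for $x\le R-1$ and to $0$ for $x\ge R+1$. Stokes' theorem gives
$$\int\kappa_R(\beta)\,dd^cu\wedge\omega_k^{n-1}=\int u\,\big(\kappa_R''(\beta)\,d\beta\wedge d^c\beta+\kappa_R'(\beta)\,\alpha\big)\wedge\omega_k^{n-1}.$$
The same identity with $u=1$ shows that the positive measure $\kappa_R''(\beta)\,d\beta\wedge d^c\beta\wedge\omega_k^{n-1}$ has mass $(I+o(1))/R$ as $R\to\infty$. On its support $u\le R+C$, so the first term on the right is at most $I+o(1)$.

The function $u\kappa_R'(\beta)$ is uniformly bounded and tends to zero pointwise, so the second term tends to zero. Fatou's lemma finishes the proof.

(b) Choose a smooth convex $\kappa$ that vanishes on $(-\infty,b]$ and has $0<\kappa'\le1$ on $(b,\infty)$. Apply (a) to $\kappa(u)$. Since $F_j\cdot P_k^{n-1}=0$, we get $\Box_k\kappa(u)=0$. Hence $\{u>b\}$ is empty. ∎

### The limit

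**Proposition 3.3.** *The forms $v_k$ increase with $k$, and $\omega_k$ converges in $C^\infty_{\rm loc}(Y^\circ)$ to a KE metric $\omega$. Every balanced tensor $\psi$ on $(X,\Delta)$ is parallel for $\omega$.*

*Proof. Monotonicity.* For $k<k'$, the function $u=\log(v_k/v_{k'})$ is bounded above by Lemma 3.1(a). It satisfies $\Box_{k'}u\ge n(e^{u/n}-1)$, so $u\le0$ by Lemma 3.2(b).

On a coordinate ball relatively compact in $Y^\circ$, the ordinary maximum principle bounds $v_k$ by the volume form of the complete KE metric of the ball. So the $v_k$ are locally uniformly bounded.

*Convergence.* The system $|\ell A|+\ell G\subset|\ell L_{k_0}|$ defines a volume form $v_A$ on $Y^\circ$ such that $\omega_A=dd^c\log v_A$ is a Kähler form on $Y$. After scaling, $v_A\le v_{k_0}\le v_k$.

Put $\tau=\operatorname{tr}_{\omega_k}\omega_A$. The Chern–Lu inequality gives $\Box_k\log\tau\ge-1-C_0\tau$, where $C_0\ge0$ depends only on $\omega_A$. Hence $u=\log\tau+(C_0+1)\log(v_A/v_k)$ satisfies
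$$\Box_ku\ge\tau-C_1\ge e^u-C_1,\qquad C_1=1+n(C_0+1).$$
Lemmas 3.1(b) and 3.2(b) give $e^u\le C_1$, independently of $k$. Together with the volume bounds, this makes $\omega_k$ locally uniformly equivalent to $\omega_A$. The Evans–Krylov and Schauder estimates and monotonicity give smooth convergence.

*Parallelism.* The bundle $T^{\otimes a}\otimes(\Omega^1)^{\otimes a}$ has zero mean curvature for a KE metric. So $\Box_k|\psi|^2=|\nabla\psi|^2$, with norms and connection taken for $\omega_k$, and
$$\Box_k\log(1+|\psi|^2)\ge\frac{|\nabla\psi|^2}{(1+|\psi|^2)^2}.$$

For $E_i\subset D$, let $e_i\ge0$ be the pole order of $\psi$ along $E_i$ in logarithmic frames. It is independent of $k$, and it vanishes unless $E_i$ is $\pi$-exceptional.

A component of $W\setminus Y^\circ$ that is not $q$-exceptional is the transform of some $E_i=\{z_1=0\}$. At its general point, $|\psi|_\eta$ is bounded if $E_i\not\subset D$, and is $O(|z_1|^{-e_i-a/k})$ if $E_i\subset D$. As $\psi$ is meromorphic in the orbifold charts, these pole orders give a global bound, up to a power of $|s_F|$. Lemmas 3.1(b) and 3.2(a) yield
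$$\int_{Y^\circ}\frac{|\nabla\psi|^2}{(1+|\psi|^2)^2}\,v_k\le\sum_{E_i\subset D}\Big(e_i+\frac ak\Big)d_{i,k},\qquad d_{i,k}=n\,p^*E_i\cdot P_k^{n-1}.\tag{2}$$

For small real $t$ we have $\operatorname{vol}(L_k+tE_i)\ge\operatorname{vol}(P_k+tp^*E_i)$, with equality at $t=0$. By (Q2), $d_{i,k}$ is therefore the derivative of the volume at $L_k$ in the direction $E_i$. It converges to the corresponding derivative at $L$, which vanishes for $\pi$-exceptional $E_i$ by (1).

So the right side of (2) tends to zero, and $\nabla\psi=0$ for the limit metric. ∎

We write $v=\omega^n$.

## 4. Holonomy

From now on $\psi$ is as in Theorem A or Theorem B. Fix a point of $Y^\circ$; in the case of Theorem B, choose it so that $\psi$ is nondegenerate there, which is an open condition. Let $V$ be the holomorphic tangent space there, and $\psi_0$ the value of $\psi$.

Let $H$ be the restricted holonomy group and $S\subset GL(V)$ the stabilizer of $\psi_0$. Their Lie algebras satisfy $\mathfrak h_{\mathbb C}\subset\mathfrak s$.

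The metric is real analytic. The local de Rham theorem gives $V=\bigoplus V_j$ and $H=\prod H_j$, with $H_j$ irreducible on $V_j$. There is no flat factor. The Ricci form is a trace of the curvature, so the KE equation gives $i\operatorname{Id}_{V_j}\in\mathfrak h_j$. Put $n_j=\dim V_j$.

**Lemma 4.1.**

*(a) The algebra $\mathfrak s$ has no nilpotent element of rank one.*

*(b) The metric $\omega$ is locally isomorphic to a bounded symmetric domain $\mathcal D=\prod\mathcal D_j$ with no ball factor of dimension $\ge2$.*

*(c) We have $\mathfrak s=\bigoplus\mathfrak s_j$ with $\mathfrak s_j\subset\mathfrak{gl}(V_j)$. If $n_j\ge2$, then $\mathfrak s_j$ is of finite type.*

*(d) The orbit $GL(V)\psi_0$ is closed.*

*Proof.* (a) Only the slope zero case needs proof. Write $\psi_0=\Psi/(dz_1\wedge\dots\wedge dz_n)^m$ with $\Psi$ a polynomial. Invariance under the scalars of $V_j$ shows that $\Psi$ is homogeneous of degree $mn_j>0$ in $V_j$.

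The subspace $\{w:\partial_w\Psi=0\}$ is $H$-invariant and contains no $V_j$, so it is zero. A nilpotent endomorphism $w\otimes\alpha$ of rank one has trace zero, and it sends $\Psi$ to $-\alpha\,\partial_w\Psi\ne0$.

(b) By (a), $H_j\ne U(n_j)$ when $n_j\ge2$. By Berger's theorem, an irreducible Kähler metric that is not Ricci-flat has holonomy $U(n_j)$ or is locally symmetric. One-dimensional factors have constant negative curvature. This proves (b) near the base point, and hence everywhere by analyticity.

(c) The scalars of the factors separate the $H$-modules $\operatorname{Hom}(V_i,V_j)$, $i\neq j$, from each other and from $\bigoplus\mathfrak{gl}(V_j)$. Each of these modules is irreducible and contains nilpotents of rank one. Thus $\mathfrak s\subset\bigoplus\mathfrak{gl}(V_j)$.

By Schur's lemma, the projection $\mathfrak s_j$ of $\mathfrak s$ is spanned by $\operatorname{Id}_{V_j}$ and $[\mathfrak h_j,\mathfrak s]$. So $\mathfrak s_j\subset\mathfrak s$.

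Suppose $n_j\ge2$ and $\mathfrak s_j$ has elements of rank one. Up to scale they form a projective variety, so a Borel subgroup of $H_{j,\mathbb C}$ fixes one of them, say $[w\otimes\alpha]$. Then $\mathbb Cw$ is the unique Borel-stable line in $V_j$. The nonzero stable subspace $\ker\alpha$ must contain it. So $w\otimes\alpha$ is nilpotent, contradicting (a). Now apply (Q5).

(d) The functional $x\mapsto\langle x\psi_0,\psi_0\rangle$ on $\mathfrak{gl}(V)$ is $H$-invariant. The $H$-average of any $x$ is a combination of the $\operatorname{Id}_{V_j}$, and so kills $\psi_0$. The functional therefore vanishes, and the Kempf–Ness criterion [KN] applies. ∎

We obtain a developing map from the universal cover of $Y^\circ$ to $\mathcal D$, with monodromy $\rho:\pi_1(Y^\circ)\to\operatorname{Aut}\mathcal D$.

## 5. The Zariski decomposition

Let $\varphi_k$ and $\varphi$ be the local weights of $v_k$ and $v$ on $(Y,B)$. By Lemma 3.1(a), $\varphi_k$ is plurisubharmonic (psh) across $E$. Its generic Lelong number along $E_i$ is $\sigma_{E_i}(L_k)+\frac1k\operatorname{mult}_{E_i}D$.

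In a polydisc where $E=\{z_1\cdots z_r=0\}$, the distinguished boundary is a compact subset of $Y^\circ$. So the $\varphi_k$ are uniformly bounded above, and $\varphi$ is psh across $E$ as well. Write
$$dd^c\varphi=\tilde\omega+\sum\nu_i[E_i],\qquad N=\sum\nu_iE_i,\qquad P=L-N,$$
where $\tilde\omega$ is the extension of $\omega$ by zero. A local potential of $\tilde\omega$ is $\tilde\varphi=\varphi-\sum\nu_i\log|z_i|^2$.

**Proposition 5.1.** *The divisor $P$ is nef and $N=N_\sigma(L)$. Locally,*
$$\tilde\varphi\ge-C\log\Big(2+\sum_{i\le r}\big|\log|z_i|\big|\Big).\tag{3}$$

*Proof.* Put $\phi=|z|^2-\sum_{i\le r}\log(-\log|z_i|^2)$. By (E2), $\omega\le C\,dd^c\phi$ off $E$ on a smaller polydisc. The current $\tilde\omega$ has no mass on $E$, so $dd^c(C\phi-\tilde\varphi)\ge0$ on that polydisc. Hence $C\phi-\tilde\varphi$ is locally bounded above, which gives (3).

In particular $\tilde\omega$ has zero Lelong numbers, so $P$ is nef by Demailly's regularization theorem [Dm]. By (Q2), $N\ge N_\sigma(L)$. Conversely, $\varphi\ge\varphi_k$ gives $\nu_i\le\sigma_{E_i}(L_k)+1/k$, and this tends to $\sigma_{E_i}(L)$. ∎

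By (Q3), there is a log minimal model $(M,\Delta_M)$ of $(Y,B)$. Put $D_M=\lfloor\Delta_M\rfloor$ and $M^\circ=M\setminus D_M$. The pair is klt on $M^\circ$.

Every prime divisor of $M^\circ$, and every prime divisor of $X^{\rm klt}$, is the transform of a divisor of $Y$ that is not contained in $D$ and has the same coefficient.

## 6. Extension over the klt locus

**Proposition 6.1.** *Let $E_i$ have coefficient $1-1/m$ in $B$, with $1\le m<\infty$. Near a general point of $E_i=\{z_1=0\}$, the metric $\omega$ extends to a smooth Kähler metric in the chart $z_1=t^m$. Consequently $\nu_i=0$, and the monodromy around $E_i$ has order dividing $m$.*

*Proof.* Let $U$ be such a chart, centred at the given point, and put $U^*=U\setminus\{t=0\}$. We shrink $U$ as needed.

*Step 1: a product decomposition.* The tensor $\psi$ is holomorphic on $U$. On $U^*$ it is parallel, so it takes values in $GL(V)\psi_0$. This orbit is closed, so the same holds on all of $U$. There is therefore a holomorphic frame on $U$ in which $\psi=\psi_0$.

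This frame defines a holomorphic $S^\circ$-structure, where $S^\circ=\prod S_j$ is the identity component of $S$. In particular it defines a splitting $T_U=\bigoplus T_j$. The $V_j$ are precisely the irreducible $\mathfrak s$-submodules of $V$, so on $U^*$ this is the de Rham splitting, up to numbering.

All partial sums of the $T_j$ are integrable on $U^*$, hence on $U$. We may thus take $U=\prod U_j$, with each $U_j$ a polydisc tangent to $T_j$.

Let $\Sigma_j\subset U_j$ be the proper analytic subset of points whose fibre in $U$ lies in $\{t=0\}$. The projection $U^*\to U_j\setminus\Sigma_j$ has connected fibres, and $\omega$ is locally a product. Hence $\omega=\sum\omega^{(j)}$, where $\omega^{(j)}$ is a metric on $U_j\setminus\Sigma_j$ locally isomorphic to $\mathcal D_j$.

*Step 2: factors with $n_j\ge2$.* Identify $U_j$ with a slice through a point of $U^*$. It carries a holomorphic $S_j$-structure, which is of finite type. Let $f_j$ be a germ of the developing map of $\omega^{(j)}$.

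Parallel tensors on $\mathcal D$ are invariant under $(\operatorname{Aut}\mathcal D)^\circ$. So for each $x\in\operatorname{Lie}\operatorname{Aut}\mathcal D_j$, the germ $f_j^*x$ preserves the $S_j$-structure. By (Q5) it extends to an analytic vector field $\xi_x$ on $U_j$. The identity
$$df_j(\xi_x)=x\circ f_j\tag{4}$$
persists under analytic continuation in $U_j\setminus\Sigma_j$.

Every monodromy transformation of $f_j$ therefore centralizes $(\operatorname{Aut}\mathcal D_j)^\circ$. It is the identity, because each point of $\mathcal D_j$ is the only fixed point of its isotropy group. So $f_j$ is single-valued, and it extends to $U_j\to\mathcal D_j$ by (E1).

Now (4) holds on all of $U_j$. As $\mathcal D_j$ is homogeneous, $df_j$ is everywhere surjective. Thus $\omega^{(j)}$ extends to a smooth KE metric on $U_j$.

*Step 3: factors with $n_j=1$.* We may assume $\Sigma_j\subset\{0\}$ for these factors. If all these sets are empty, we are done. Otherwise, since $\{t=0\}$ is smooth, exactly one is nonempty, and $\{t=0\}=\{u=0\}$ for the coordinate $u$ of that factor.

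Write the metric of that factor as $e^h\frac i{2\pi}du\wedge d\bar u$. On $U$, the weight $\varphi$ is the sum of $h(u)$, a smooth strictly psh function of the other variables, and a pluriharmonic function. So $h$ is subharmonic across $0$, and
$$dd^ch=m\nu_i\,\delta_0+e^h\tfrac i{2\pi}du\wedge d\bar u .$$
Since $e^h$ is bounded, $h-m\nu_i\log|u|^2$ is $C^1$. If $\nu_i=0$, elliptic regularity makes $h$ smooth, as required.

It remains to exclude $\nu_i>0$. By the description of $\varphi$, the potential $\tilde\varphi$ is continuous near our point, and its restriction to $E_i$ is smooth and strictly psh there. So $\tilde\omega|_{E_i}$ is a well-defined closed positive current in the nef class $P|_{E_i}$, and it is Kähler on an open set.

The top self-intersection of a nef class bounds the Monge–Ampère mass of the absolutely continuous part of any closed positive current in it [Bk]. Hence $P^{n-1}\cdot E_i>0$.

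If $\nu_i>0$, then for $0\le s\le\nu_i$ we have $P\le P+sE_i\le L$. Since $\operatorname{vol}(P)=\operatorname{vol}(L)$, the function $\operatorname{vol}(P+sE_i)$ is constant on this interval. By (Q2), $P^{n-1}\cdot E_i=0$, a contradiction.

Finally, the extended metric is locally symmetric on the simply connected chart $U$, and its weight is smooth. This gives the last assertion. ∎

**Proposition 6.2.** *Both $(X^{\rm klt},\Delta)$ and $(M^\circ,\Delta_M)$ are orbifolds, and $\omega$ extends to an orbifold metric on them that is locally isomorphic to $\mathcal D$.*

*Proof.* Take a neighbourhood $U$ as in (Q4). Let $\tilde U\to U$ be the finite normal Galois cover defined by the group in (Q4). It is branched to order exactly $m_i$ along each boundary component, and it is unbranched along all other divisors. Indeed, the order divides $m_i$ by construction. It is at least $m_i$ because, by Proposition 6.1, $\rho$ factors through this group and the developing map is injective in the chart $z_1=t^{m_i}$.

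Since $\rho$ factors through the group, the developing map is single-valued on a dense Zariski open subset of $\tilde U$. By (E1) it extends to an equivariant map $f:\tilde U\to\mathcal D$.

The log canonical divisor of $U$ pulls back to $K_{\tilde U}$. So on $\tilde U_{\rm reg}$ the weight of $v$ is $\log|\operatorname{Jac}f|^2$ plus a smooth function. Its generic Lelong number along every divisor vanishes, by Proposition 6.1. Hence $f$ is a local biholomorphism on $\tilde U_{\rm reg}$.

The pullbacks of the coordinate vector fields of $\mathcal D\subset\mathbb C^n$ extend, by normality, to derivations $\partial_i$ of $\mathcal O_{\tilde U}$ with $\partial_if_j=\delta_{ij}$. By Zariski's lemma on derivations [Li], $\tilde U$ is smooth and the $f_j$ are local coordinates everywhere. ∎

## 7. Completeness

Let $\mathfrak g$ be the complexified Lie algebra of $\operatorname{Aut}\mathcal D$. The Killing form and the Cartan involution at $o\in\mathcal D$ define a Hermitian norm $\|\cdot\|_o$ on $\mathfrak g$, with $\|\gamma x\|_{\gamma o}=\|x\|_o$ for $\gamma\in\operatorname{Aut}\mathcal D$.

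Normalize the Kobayashi distance $d$ so that it is given by $|dw|/\operatorname{Im}w$ on the upper half-plane $\mathbb H$. Then
$$\|x\|_{o'}\le e^{d(o,o')}\|x\|_o.\tag{5}$$
Indeed, by the polydisc theorem we may take $o=(i,\dots,i)$ and $o'=(ie^{t_1},\dots,ie^{t_r})$ in a maximal polydisc $\mathbb H^r$, so that $d(o,o')=\max|t_j|$. The diagonal element moving $o$ to $o'$ acts self-adjointly on $\mathfrak g$. The logarithms of its eigenvalues are zero or restricted roots, and these are among $\pm t_j$, $(\pm t_j\pm t_l)/2$ and $\pm t_j/2$.

The next lemma is an elementary variant of Schmid's norm estimates [Sc]. Its point is that the exponent in the conclusion is exactly one.

**Lemma 7.1.** *Let $f:\mathbb H^r\times\mathbb D^s\to\mathcal D$ be holomorphic. Let $\Phi$ be a holomorphic $\mathfrak g$-valued function on $\mathbb H^r\times(\mathbb D^*)^s$. Suppose there are commuting $\gamma_1,\dots,\gamma_r\in\operatorname{Aut}\mathcal D$ such that the translation $w_i\mapsto w_i+1$ transforms $(f,\Phi)$ into $(\gamma_if,\gamma_i\Phi)$.*

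*Put $y=\max(1,\operatorname{Im}w_1,\dots,\operatorname{Im}w_r)$. Assume that*
$$\|\Phi\|_f\le C\Big(y+\sum\big|\log|z_j|\big|\Big)^C$$
*on $\mathcal R=\{0\le\operatorname{Re}w_i\le1,\ \operatorname{Im}w_i\ge1,\ 0<|z_j|\le\frac12\}$. Then $\|\Phi\|_f\le C'y$ for $\operatorname{Im}w_i\ge2$ and $0<|z_j|\le\frac14$.*

*Proof.* Fix a norm $\|\cdot\|$ on $\mathfrak g$. The Kobayashi distance of a product is the maximum of the distances in the factors. So $f$ sends a point of $\mathcal R$ to within $\log y+C$ of a fixed point of $\mathcal D$. By (5),
$$(Cy)^{-1}\|x\|\le\|x\|_f\le Cy\|x\|\quad\text{on }\mathcal R.\tag{6}$$

Similarly $d(f,\gamma_i^kf)\le|k|/\operatorname{Im}w_i$. So the operator norms satisfy
$$\|\gamma_i^k\|_f\le e^{|k|/\operatorname{Im}w_i}\qquad(k\in\mathbb Z).$$
In particular the eigenvalues of $\gamma_i$ on $\mathfrak g$ have modulus one. Write $\gamma_i=\gamma_i^{ss}e^{Q_i}$ for the Jordan decomposition on $\mathfrak g$, with $Q_i$ nilpotent.

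The spectral projectors are fixed polynomials in $\gamma_i$, so their $\|\cdot\|_f$-norms are bounded on $\mathcal R$. Hence all powers of $\gamma_i^{ss}$ are uniformly bounded there. Taking $k=\lfloor\operatorname{Im}w_i\rfloor$, we see that $e^{kQ_i}$ is bounded. So is $kQ_i$, which is a fixed polynomial in $e^{kQ_i}$. Therefore
$$\big\|e^{\pm\sum w_iQ_i}\big\|_f\le C\quad\text{on }\mathcal R.\tag{7}$$

Put $\Phi'=e^{-\sum w_iQ_i}\Phi$. Translation in $w_i$ transforms $\Phi'$ into $\gamma_i^{ss}\Phi'$. Let $c$ be a coefficient of $\Phi'$ in a common eigenbasis of the $\gamma_i^{ss}$. Then $\log|c|$ descends to a psh function of $\zeta=(e^{2\pi iw},z)$ on a product of punctured discs.

By (6), (7) and the hypothesis, $\log|c|\le C\log(2+\sum|\log|\zeta_j||)$. For every $\epsilon>0$, the function $\log|c|+\epsilon\sum\log|\zeta_j|$ is thus bounded above, and it extends as a psh function. Apply the maximum principle on a fixed polydisc and let $\epsilon\to0$. It follows that $\|\Phi'\|$ is bounded in the smaller region.

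Now (7) and (6) give $\|\Phi\|_f\le C\|\Phi'\|_f\le C'y$. ∎

**Proposition 7.2.** *The orbifold metric $\omega$ on $M^\circ$ is complete.*

*Proof.* We may assume $D_M\neq0$. Let $s$ be the canonical section of a Cartier multiple of $D_M$, with a smooth metric such that $\beta=-\log|s|^2\ge1$. The function $\log\beta$ is proper on $M^\circ$. So it suffices to prove $|d\beta|_\omega\le C\beta$.

Locally on $M$, the function $\beta$ is $-\log|g|^2$ plus a smooth function of finitely many holomorphic functions, where $g$ is a local equation of $s$. As $M$ is compact, it suffices to prove near each point of $M$ that
$$|\xi|_\omega\le C\beta,\tag{8}$$
where $\xi$ is $dg/g$ or the differential of a holomorphic function.

*Step 1: a rough bound.* Let $\varphi_M$ be a local weight of $v$ on $(M,\Delta_M)$, and put $u=\log|\xi|_\omega^2+\varphi_M$. On $M_{\rm reg}\setminus\operatorname{Supp}\Delta_M$, the function $e^u$ is locally the squared norm of a holomorphic section of $\Omega^1\otimes K^{-1}=\Lambda^{n-1}T$. The domain $\mathcal D$ has nonpositive bisectional curvature, so this bundle is Griffiths seminegative. Hence $u$ is psh.

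Near points of $M^\circ$, the function $u$ is bounded above, as one sees in an orbifold chart. Near a general point of a component $\{z_1=0\}$ of $D_M$, the function $e^u$ is comparable to the squared norm of
$$\xi\,\lrcorner\,(z_1\partial_1\wedge\partial_2\wedge\dots\wedge\partial_n).$$
This is a holomorphic section of $\Lambda^{n-1}T(-\log D_M)$, so it is bounded by (E2).

Thus $u$ extends as a psh function outside an analytic set of codimension two. On a normal space, psh functions extend across such sets (Grauert–Remmert). So, locally on $M$,
$$|\xi|^2_\omega\le Ce^{-\varphi_M}.\tag{9}$$

*Step 2: the sharp bound.* Choose the common resolution $\hat Y$ in (Q3) and an snc divisor $\hat E\subset\hat Y$ so that $\hat Y\setminus\hat E$ embeds in both $Y^\circ$ and $M^\circ$. By (Q3) and Proposition 5.1, $\varphi_M\circ\lambda-\tilde\varphi\circ\mu$ is locally bounded. In a chart adapted to $\hat E$, (3) and (9) therefore give
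$$|\xi|_\omega\le C\Big(2+\sum\big|\log|z_j|\big|\Big)^C.\tag{10}$$

For the components of $\hat E$ lying over $D_M$, substitute $z_i=e^{2\pi iw_i}$. A general point of any other component maps into $M^\circ$, so the monodromy around it has finite order by Proposition 6.2. Replace the corresponding coordinates by roots that kill this monodromy. By (E1), the developing map becomes a holomorphic map $f:\mathbb H^r\times\mathbb D^{n-r}\to\mathcal D$, equivariant for commuting elements $\gamma_i$.

Off the coordinate hyperplanes, $f$ is a local biholomorphism. Elements $x\in\mathfrak g$ define holomorphic vector fields on $\mathcal D$. The formula $\Phi(x)=\xi(f^*x)$ thus defines an equivariant holomorphic function with values in $\mathfrak g^*$, which we identify with $\mathfrak g$ by the Killing form.

Evaluation $\mathfrak g\to T_o\mathcal D$ is surjective and equivariant. By homogeneity, $\|\Phi\|_f$ is uniformly comparable to $|\xi|_\omega$. By (10) and Lemma 7.1, $|\xi|_\omega\le Cy$ on a smaller chart.

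Finally $y\le C\beta$, because $s\circ\lambda$ vanishes along each component lying over $D_M$. Since $\lambda$ is proper, finitely many such charts prove (8). ∎

## 8. Proofs of the theorems

A complete orbifold locally modelled on $(\operatorname{Aut}\mathcal D,\mathcal D)$ is the quotient of $\mathcal D$ by its monodromy group, which is discrete [Th, Ch. 13]. Hence $M^\circ\cong\Gamma\backslash\mathcal D$, where $\Gamma$ is the image of $\rho$, and the branch divisor is $\Delta_M|_{M^\circ}$. The volume is finite by (E2) applied on $Y$. So $\Gamma$ is a lattice.

Apply (Q6) to the finite étale cover of $Y^\circ$ defined by $\rho^{-1}(\Gamma')$. It shows that the isomorphism $M^\circ\cong\Gamma\backslash\mathcal D$ is algebraic.

**Assertion (1).** The log canonical pairs $(M,\Delta_M)$ and $(X_\Gamma,\Delta_\Gamma)$ compactify the same orbifold, and all their divisors at infinity have coefficient one. A log pluricanonical form on either pair has at most logarithmic poles along every divisorial valuation. So it is also a log pluricanonical form on the other.

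In sufficiently divisible degrees, the log canonical rings of $X$, $Y$, $M$ and $X_\Gamma$ thus coincide as rings of meromorphic forms. Since $K_{X_\Gamma}+\Delta_\Gamma$ is ample, (1) follows.

**Assertion (2).** By Proposition 6.2, the developing map induces a holomorphic map $j:X^{\rm klt}\to\Gamma\backslash\mathcal D$ that lifts to local biholomorphisms of orbifold charts. It is open, and it is injective on a dense open set. Hence it is injective, and so it is an open embedding preserving branching orders.

When $X$ is projective, $j$ is also birational, so its image is Zariski open. When $X$ is a compact manifold, $j$ is onto. Every prime divisor of $M^\circ$ comes from a divisor of $X$ with coefficient less than one, whose general point is klt. So the complement of the image contains no divisor.

**Assertion (3).** In the manifold case this follows from (4), so let $X$ be projective. A nef and big divisor with finitely generated section ring is semiample [La, Theorem 2.3.15]. By (1), $X\to X_\Gamma$ is then a crepant morphism, and it is an isomorphism if $K_X+\Delta$ is ample.

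The orbifold $\Gamma\backslash\mathcal D$ is klt, so its preimage lies in $X^{\rm klt}$. Hence $j$ is onto.

**Assertion (4).** If $X=X^{\rm klt}$, the image of $j$ is open and compact. So $j$ is an isomorphism, and $K_X+\Delta$ is ample by (Q6).

**The tube type.** Let $\psi$ be a slope zero tensor. The polynomial $\Psi$ of Lemma 4.1 is semi-invariant under the connected isotropy group of $\mathcal D$, and it has degree $mn_j>0$ in each $V_j$.

By Korányi–Vági ([KV]; see [CD1, §2]), a semi-invariant polynomial is, up to a constant, a product of powers of the generic norms $\det_j$ of the tube factors. Here $\det_j$ is irreducible of degree $r_j=\operatorname{rank}\mathcal D_j$. So every factor is of tube type, and
$$\Psi=c\prod_j{\det}_j^{\,mn_j/r_j}.$$
By parallelism and Proposition 6.2, this holds at every point of $X_{\rm reg}\setminus\operatorname{Supp}\Delta$. The degrees and multiplicities give the pairs $(r_j,n_j)$, and these determine irreducible tube domains by the classification.

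**The converses.** By (Q6), only the tensors have to be constructed. A tube domain has an $\operatorname{Aut}\mathcal D$-invariant slope zero tensor [CD1, §7].

For Theorem B, let $\Pi$ be the orthogonal projection of $\mathfrak{gl}(V)$ onto the complexified isotropy algebra $\mathfrak h_{\mathbb C}$ of $\mathcal D$. It defines an $\operatorname{Aut}\mathcal D$-invariant tensor with $a=2$, which is parallel and hence holomorphic.

An endomorphism killing $\Pi$ normalizes $\mathfrak h_{\mathbb C}$. Its component orthogonal to $\mathfrak h_{\mathbb C}$ then centralizes $\mathfrak h_{\mathbb C}$. That component is zero, because the centralizer is spanned by the $\operatorname{Id}_{V_j}\in\mathfrak h_{\mathbb C}$. So the stabilizer algebra of $\Pi$ is $\mathfrak h_{\mathbb C}$. For irreducible domains of rank $\ge2$ this algebra is of finite type [Oc], and for discs it consists of scalars. Thus $\Pi$ is nondegenerate.

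An invariant balanced tensor descends to $\Gamma\backslash\mathcal D$ and is holomorphic in orbifold charts. By (Q6), it remains to check it at a cusp $z=0$ of a Fuchsian factor of $\Gamma'$. Invariance under that factor's $PSL_2(\mathbb R)$ shows that $z$ enters only through powers of
$$\partial_z\otimes dz=z\partial_z\otimes\frac{dz}z .$$
So the tensor is logarithmic there. This property descends along $X_{\Gamma'}\to X_\Gamma$, since logarithmic frames pull back to logarithmic frames at general points of the boundary divisors.

This proves Theorems A and B. ∎

**Proof of Corollary C.** Apply Theorem A(4) with $\Delta=0$. The local groups in Proposition 6.2 are trivial, so the isomorphism $X\to\Gamma\backslash\mathcal D$ lifts locally to biholomorphisms onto open subsets of $\mathcal D$. Hence $\Gamma$ acts freely. The converse is in [CD1]. ∎
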